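\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Well-posedness of the large portfolio SPDE for Heston-type and general mean-reverting volatility processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

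\begin{abstract}
We study the stochastic PDE on a half-space which describes a large portfolio of defaultable assets with stochastic volatility. We prove that, for every initial law, the large portfolio limit is the only signed measure-valued solution satisfying an averaged Dirichlet condition. The vol-of-vol function may be degenerate, unbounded and only $\frac12$-H\"older continuous, the asset volatility is any locally bounded function of the volatility process, and the systemic noises may be correlated. This settles the uniqueness question left open by Hambly and Kolliopoulos for CIR volatility, without the Feller condition. We also obtain Sobolev estimates with no weight at the default boundary. Finally, we determine when the boundary condition can be left to the test functions. For a CIR process $\sigma$ and asset volatility $\sigma^p$, the usual weak formulation has a unique nonnegative solution if and only if $p<\frac12$ or the growth rate of the assets is nonpositive. In particular, it is ill-posed for the Heston model with a positive growth rate.
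\end{abstract}

\section{Introduction}

The price of a portfolio credit derivative depends on the fraction of the underlying assets which are in default. In a structural model each asset is a particle absorbed at a barrier, and all the particles feel the same systemic noise. When the portfolio is large, the distribution of the surviving particles solves a stochastic partial differential equation (SPDE), and the loss is the mass which this solution has lost. To compute the loss in this way one needs to know that the SPDE has no other solutions.

For constant volatility this programme was carried out in \cite{BHHJR}, and for loss-dependent correlation in \cite{HL}. We consider the stochastic volatility models of Hambly and Kolliopoulos \cite{HK17,ERR,HK19}, in which the distance to default $X^i$ and the volatility process $\sigma^i$ of the $i$-th asset satisfy
\begin{equation}\label{model}
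\begin{aligned}
dX^i_t&=\beta(\sigma^i_t)\,dt+h(\sigma^i_t)\Big(\sqrt{1-\rho_1^2}\,dW^i_t+\rho_1dW^0_t\Big),\qquad \beta=r-\tfrac12h^2,\\
d\sigma^i_t&=b(\sigma^i_t)\,dt+q(\sigma^i_t)\Big(\sqrt{1-\rho_2^2}\,dB^i_t+\rho_2dB^0_t\Big),
\end{aligned}
\end{equation}
and default occurs at $T_i=\inf\{t:X^i_t=0\}$. The systemic Brownian motions $W^0,B^0$ have correlation $\rho_3$. The idiosyncratic ones $W^i,B^i$ have correlation $\rho_4$, which is zero in the basic model. The two noises in \eqref{model} thus have correlation
\[
\varrho=\rho_1\rho_2\rho_3+\sqrt{1-\rho_1^2}\sqrt{1-\rho_2^2}\,\rho_4 .
\]
The \emph{CIR case} is $b(y)=k(\theta-y)$, $q(y)=\xi\sqrt y$ with $k,\theta,\xi>0$, and there we write $\nu=2k\theta/\xi^2$. Taking also $h(y)=\sqrt y$ gives the Heston model. As $N\to\infty$, the empirical measure
\[
v^N_t=\frac1N\sum_{i=1}^N\delta_{(X^i_t,\sigma^i_t)}\I_{\{T_i>t\}}
\]
converges to a limit $v_t$, whose density should solve
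\begin{equation}\label{spde}
\begin{aligned}
du={}&\Big[\tfrac12h^2u_{xx}+\varrho(hqu)_{xy}+\tfrac12(q^2u)_{yy}-\beta u_x-(bu)_y\Big]dt\\
&-\rho_1hu_x\,dW^0_t-\rho_2(qu)_y\,dB^0_t
\end{aligned}
\end{equation}
for $x>0$, with $u=0$ at $x=0$.

In the CIR case, \cite{HK17,ERR} give a solution in a weighted Sobolev space when $k\theta/\xi^2>x^*\approx3.315$, $\rho_3=0$, and $h$ takes values in a compact subset of $(0,\infty)$. Uniqueness was left open, even under these conditions. In \cite{HK19} existence and uniqueness are proved for any $\rho_3$, but $h$ must be bounded, and $q$ must be $C^3$, bounded above and away from zero, with decaying derivatives. This excludes the CIR process. Moreover, $u_x$ is controlled there only with the weight $\min\{1,x\}$, and the unweighted space $H^1_0$ is singled out as the desirable result. We know of no later work on these questions.

Our first result, Theorem~\ref{main}, removes these restrictions on the coefficients. We allow any Lipschitz drift, any locally $\frac12$-H\"older $q$ of linear growth which vanishes only at the ends of the state space, and any locally bounded Borel $h$. For all correlations, there is at most one signed measure-valued solution satisfying a Dirichlet condition in an averaged $L^1$ sense. If $|\varrho|<1$, then $v$ is such a solution for every initial law. The uniqueness class contains the solutions considered in \cite{ERR} and \cite{HK19}, so the CIR question is answered for all values of $k,\theta,\xi$.

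Next we prove regularity. For the coefficients of \cite{HK19} the solution lies in $H^1_0$ (Theorem~\ref{bounded}). In the CIR case we obtain an $H^1$ estimate with a weight in $y$ only, for every $\nu>0$ and every $\rho_3$ (Theorem~\ref{density}). In particular, the existence result of \cite{ERR} for the initial-boundary value problem holds when $k\theta/\xi^2>1$, with correlated systemic noises.

It is natural to hope that no boundary condition need be imposed, since the weak formulation in \cite{HK17,HK19} uses all test functions vanishing at $x=0$. This turns out to be false for the Heston model with $r>0$: mass can enter the domain through the corner $(0,0)$ without being seen by any test function. The Heston exponent is exactly critical, as Theorem~\ref{dichotomy} shows.

Uniqueness for measure-valued equations of filtering type on the whole space has been proved by duality \cite{Ben,CG,XXY} and by superposition \cite{LSZ}; see also \cite{RR} for a degenerate one-dimensional equation. These results do not address an absorbing boundary which meets a degenerate one. We borrow from \cite{Ben} the idea of testing against functionals of the noise, but replace the dual equation by Kato's inequality \cite{Kato}. The point is that the coefficients depend on $y$ alone, so mollification in all other variables leaves an ordinary differential equation. The boundary analysis uses a version of Krylov's square root law \cite{Kr03}, which also underlies the boundary regularity theory of \cite{Ger}. Non-uniqueness produced at a single boundary point is known for kinetic Fokker--Planck equations \cite{HJV}. For backward equations of Heston type without systemic noise, see \cite{BKX,FP}.

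The paper is organized as follows. Section~2 contains the set-up and the notions of solution. In Section~3 we establish the boundary condition, and in Section~4 we prove uniqueness. Section~5 concerns the regularity of the density, and Section~6 the failure of the weak formulation. Three lemmas are proved in the appendix.

\section{The limiting SPDE and the initial-boundary value problem}

We fix $T>0$, $r\in\R$ and $\rho_1,\dots,\rho_4\in[-1,1]$. The following assumption is in force throughout.

\begin{ass}\label{A}
The state space $I\subset\R$ is a closed interval with nonempty interior $I^\circ$. The function $b$ is Lipschitz on $I$. The function $q$ is locally $\frac12$-H\"older on $I$, of at most linear growth, and positive on $I^\circ$. At each finite endpoint $e$ of $I$, we have $q(e)=0$, and $b(e)$ points strictly into $I$. The function $h$ is Borel and locally bounded on $I$.
\end{ass}

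This covers the Ornstein--Uhlenbeck, CIR, GARCH and Jacobi diffusions. By the Yamada--Watanabe theorem \cite{KS}, \eqref{model} has a unique strong solution, and $\sigma^i$ stays in $I$.

Put $\D=(0,\infty)\times I$. The pairs $(W^i,B^i)$, $i\ge0$, are independent of each other, and jointly independent of the initial data and of a $\sigma$-algebra $\G$. Given $\G$, the initial data are i.i.d.\ with law $v_0$ on $\D$. Let $(\F^0_t)$ be the augmented filtration generated by $\G$, $W^0$ and $B^0$. We drop the index $i=1$, write $\tau=T_1$, and denote by $W$ and $B$ the Brownian motions in the brackets of \eqref{model}. We let $X$ continue past $\tau$. By the conditional law of large numbers, for each $t$ the measures $v^N_t$ converge almost surely to
\begin{equation}\label{limit}
v_t=\PP\big((X_t,\sigma_t)\in\cdot\,,\ \tau>t\,\big|\,\F^0_t\big).
\end{equation}
The generator of $(X,\sigma)$ is
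\[
Af=\tfrac12h^2f_{xx}+\varrho hqf_{xy}+\tfrac12q^2f_{yy}+\beta f_x+bf_y .
\]
To include both finite measures and square integrable functions, we use the weight
\[
\Psi(x,y)=\frac{R(y)}{x+R(y)}\le1,\qquad R(y)=1+|y|+\sup\{h^2(z):z\in I,\ |z|\le2|y|\}.
\]

\begin{defn}\label{def}
Let $w_0$ be a $\G$-measurable signed Radon measure on $\D$, finite on bounded sets. A \emph{solution} with initial datum $w_0$ is an $(\F^0_t)$-progressive family $(w_t)$ of signed Radon measures on $\D$ such that
\begin{equation}\label{int}
\E\int_0^T\la|w_t|,\Psi\ra^2dt<\infty
\end{equation}
and, for every $f\in C_c^\infty((0,\infty)\times\R)$ and almost all $(t,\omega)$,
\begin{equation}\label{weak}
\la w_t,f\ra=\la w_0,f\ra+\int_0^t\la w_s,Af\ra ds+\rho_1\int_0^t\la w_s,hf_x\ra dW^0_s+\rho_2\int_0^t\la w_s,qf_y\ra dB^0_s .
\end{equation}
\begin{enumerate}
\item It is a \emph{weak solution} if \eqref{weak} holds for all $f$ in $C_0^{test}=\{f\in C_c^\infty(\R^2):f(0,\cdot)=0\}$.
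\item It is a \emph{Dirichlet solution} if, for every compact $K\subset I$,
\begin{equation}\label{BC}
\lim_{\eps\to0^+}\frac1\eps\,\E\int_0^T\!\!\int_{(0,\eps)\times K}\big(h^2(y)+r^+\big)\,d|w_t|\,dt=0 .
\end{equation}
\end{enumerate}
Solutions which agree for almost all $(t,\omega)$ are identified.
\end{defn}

The test functions need not vanish at the endpoints of $I$, so there is no flux through them. As in \cite[Theorem~2.6]{HK19}, the limit $v$ is a weak solution. To see this, apply It\^o's formula to $f(X_{t\wedge\tau},\sigma_{t\wedge\tau})$, which vanishes for $t\ge\tau$, and condition on $\F^0_t$.

\begin{rem}\label{alpha}
The \emph{$\alpha$-solutions} of \cite{ERR,HK19} are adapted functions $u$ satisfying \eqref{weak}, for which $|y|^{\alpha/2}u$ and $\min\{1,\sqrt x\}u_x$ are square integrable, and $\|u(\cdot,x,\cdot)\|_{L^2(\Omega\times[0,T]\times I)}\to0$ as $x\to0^+$. (In \cite{ERR} the last two conditions also carry the weight in $y$.) Suppose that $h$ has polynomial growth and that $u$ is an $\alpha$-solution for all $\alpha\ge0$. Since $\int_0^\infty\Psi^2dx=R(y)$, the Cauchy--Schwarz inequality gives both \eqref{int} and \eqref{BC}. So $u$ is a Dirichlet solution. The parameter $\rho$ of those papers is $\xi\varrho$, and the condition imposed on it in the uniqueness theorem of \cite{HK19} is exactly $|\rho_4|\le1$.
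\end{rem}

\section{Analysis of the boundary behaviour}

We first show that \eqref{BC} is automatic for nonnegative weak solutions unless $r>0$ and $h$ is too degenerate.

\begin{ass}\label{ND}
Either $r\le0$, or there is $p\in(0,\frac12)$ such that, on each compact subset of $I$, we have $|h(y)|\ge c\min\{1,\operatorname{dist}(y,\partial I)\}^p$ for some $c>0$.
\end{ass}

\begin{thm}\label{auto}
Let $w$ be a nonnegative weak solution with $w_0(\D)\le1$. Then \eqref{BC} holds with $r^+$ omitted. Under Assumption~\ref{ND}, $w$ is a Dirichlet solution.
\end{thm}

\begin{proof}
Let $\mu=\E\int_0^Tw_t\,dt$. Taking expectations in \eqref{weak} and letting $t\to T$ gives
\begin{equation}\label{super}
-\int Af\,d\mu\le\|f\|_\infty\qquad\text{for all }f\in C_0^{test}\text{ with }f\ge0\text{ on }\D .
\end{equation}
For compact $K\subset I$ put $n_K(\eps)=\mu([0,\eps)\times K)$ and $m_K(\eps)=\int_{[0,\eps)\times K}h^2d\mu$.

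Let $\phi$ be smooth, nondecreasing and concave, with $\phi(0)=0$, $\phi''=-1$ on $[0,1]$ and $\phi'=0$ on $[2,\infty)$. Let $\psi\ge0$ be smooth, compactly supported and equal to $1$ on $[0,1]\times K$. For $f=\eps\phi(x/\eps)\psi$ there is a compact $K'\supset K$ such that
\[
-Af\ge\frac{h^2}{2\eps}\I_{[0,\eps)\times K}-C\,\I_{[0,2\eps)\times K'}-C\eps\,\I_{\operatorname{supp}\psi}.
\]
Hence
\begin{equation}\label{hest}
m_K(\eps)\le C\eps\big(\eps+n_{K'}(2\eps)\big).
\end{equation}
As $\mu$ does not charge $\{x=0\}$, we get $m_K(\eps)=o(\eps)$. This proves the first claim, and the second when $r\le0$.

Under the second alternative of Assumption~\ref{ND} we must show that $n_K(\eps)=o(\eps)$. We may assume that $K$ contains a neighbourhood in $I$ of each finite endpoint. Put
\[
\kappa=\frac{1-2p}{1+2p}>0,\qquad\eta=\eps^{1+\kappa},\qquad\text{so that}\qquad\eta^{-2p}=\eta\eps^{-2}=\eps^{\kappa-1}.
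\]
The part of $[\eps,2\eps]\times K$ at distance at least $\eta/2$ from the endpoints has mass at most $C\eta^{-2p}m_K(3\eps)$.

Consider a finite endpoint, say the left endpoint $0$. Take $f=\phi(x/\eps)\psi(y/\eta)$ with new smooth functions $\phi,\psi\ge0$. Here $\phi$ is supported in $(\frac12,3)$ and equals $1$ on $[1,2]$, while $\psi$ is supported in $(-1,1)$, is nonincreasing on $[0,1]$, and has $\psi'=-1$ on $[0,\frac12]$. For small $\eps$,
\[
-\eta Af\ge\frac{b(0)}2\I_{[\eps,2\eps]\times[0,\eta/2]}-C\Big(\frac\eta\eps+\frac{\eta h^2}{\eps^2}+\frac{q^2}{\eta}\Big)\I_{[0,3\eps)\times[0,\eta]},
\]
where the mixed term was absorbed using $|h|q/\eps\le\eta h^2/\eps^2+q^2/\eta$. For $y\le\eta$ we have $q^2/\eta\le Cy/\eta\le C(y/\eta)^{2p}\le C\eta^{-2p}h^2$. So \eqref{super} and \eqref{hest} give
\[
\mu([\eps,2\eps]\times K)\le C\big(\eta+\eps^\kappa n_K(3\eps)+\eps^{\kappa-1}m_K(3\eps)\big)\le C\eps^\kappa\big(\eps+n_{K'}(6\eps)\big).
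\]
Summing this over $\eps,\eps/2,\eps/4,\dots$ yields $n_K(2\eps)\le C\eps^\kappa(\eps+n_{K'}(6\eps))$. Starting from $n_K=O(1)$ for all $K$, finitely many iterations give $n_K(\eps)=O(\eps^{1+\kappa})$.
\end{proof}

Without Assumption~\ref{ND} this conclusion can fail, as we shall see in Section~6. The limit $v$ nevertheless satisfies \eqref{BC}. To prove this we need the following form of Krylov's square root law \cite{Kr03}, proved in Appendix~\ref{pfsqrt}. We write $\bar\varrho=\sqrt{1-\varrho^2}$.

\begin{lem}\label{sqrt}
Let $|\varrho|<1$, let $\hat B,\hat W$ be independent Brownian motions, and put $Y=\varrho\hat B+\bar\varrho\hat W$. For $a\ge1$ define
\[
E_n(a)=\{Y_a-Y_{a-4^{-i}}\le2^{1-i}\text{ for }i=1,\dots,n\}.
\]
There are $c\in(0,1)$ and $C$, depending only on $\varrho$, with the following property. For all $n,M\ge1$, outside a $\sigma(\hat B)$-measurable event of probability at most $CMe^{-n}$, we have $\PP(E_n(a)\,|\,\hat B)\le e^{-cn}$ for every $a\in[1,M]$.
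\end{lem}

\begin{thm}\label{exist}
If $|\varrho|<1$ or Assumption~\ref{ND} holds, then $v$ is a Dirichlet solution for every initial law $v_0$.
\end{thm}

\begin{proof}
By Theorem~\ref{auto}, it is enough to show that for $r>0$ and $|\varrho|<1$,
\begin{equation}\label{occ}
\E\int_0^T\I_{\{\tau>t,\,X_t<\eps\}}dt=o(\eps).
\end{equation}
Write $W=\varrho B+\bar\varrho W^\perp$ and $\Lambda_t=\int_0^th^2(\sigma_s)ds$. We time-change the integrals of $h(\sigma)$ against $B$ and $W^\perp$, enlarging the probability space if necessary. This gives
\[
X_t=X_0+rt+Y_{\Lambda_t}-\tfrac12\Lambda_t,\qquad Y=\varrho\hat B+\bar\varrho\hat W .
\]
The Brownian motion $\hat W$ is independent of $\mathcal H=\sigma(X_0,\sigma_0,B,\hat B)$, since given $\mathcal H$ the second integral has a deterministic integrand. The clock $\Lambda$ is $\mathcal H$-measurable. Let $S(\delta)$ be the oscillation of $Y_a-a/2$ on $[0,\delta^2]$, so that $\E S(\delta)^2\le C\delta^2$ for $\delta\le1$. We fix $L\ge4$ and split \eqref{occ} according to the size of $\Lambda_t$.

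If $\Lambda_t\le L^2\eps^2$ and $X_t<\eps$, then $rt\le\eps+S(L\eps)-X_0$. These times contribute at most
\[
r^{-1}\big\|\eps+S(L\eps)\big\|_{L^2}\,\PP\big(X_0\le\eps+S(L\eps)\big)^{1/2}=o(\eps).
\]

The other times belong to one of the sets
\[
\mathcal T_0=\{t\le T:\Lambda_t\ge1\},\qquad\mathcal T_j=\{t\le T:4^{-j}\le\Lambda_t<4^{1-j}\},\quad j\ge1,
\]
for which $\delta=2^{-j}\ge L\eps/2$. Fix such a $j$. Let $t_*$ be the first time that $\Lambda=\delta^2/2$, and for $t\in\mathcal T_j$ put $\Delta_t=X_t-\min_{[t_*,t]}X$. Condition on $\mathcal H$ and on the increments of $\hat W$ after $\delta^2/2$. Then $\Delta_t$ is known, while $X_t$ is Gaussian with variance $\bar\varrho^2\delta^2/2$. Since $\tau>t$ and $X_t<\eps$ imply $\Delta_t<\eps$ and $0<X_t<\eps$, we obtain
\begin{equation}\label{cond}
\PP(\tau>t,\,X_t<\eps\,|\,\mathcal H)\le\frac{C\eps}\delta\,\PP(\Delta_t<\eps\,|\,\mathcal H).
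\end{equation}
As $r>0$, the event $\Delta_t<\eps$ implies that $Y_{\Lambda_t}-Y_a<\eps+\frac12(\Lambda_t-a)$ for all $a\in[\delta^2/2,\Lambda_t]$. Hence the rescaled process $\delta^{-1}Y_{\delta^2\cdot}$ satisfies $E_n(\Lambda_t/\delta^2)$ with $n=\lfloor\log_2(\delta/\eps)\rfloor$.

For $j=0$, Lemma~\ref{sqrt} and \eqref{cond} bound the contribution by $C\eps T(Me^{-cn}+\PP(\Lambda_T>M))$ for any $M\ge1$. This is $o(\eps)$.

For $j\ge1$, put $\Theta=e^{cn/2}$. By Lemma~\ref{sqrt} with $M=4$, the times with $t-t_*\le\Theta\delta$ contribute at most $C\Theta\delta e^{-cn}$ to $\E\int_{\mathcal T_j}\I_{\{\Delta_t<\eps\}}dt$. Also $\Delta_t<\eps$ forces $r(t-t_*)\le\eps+S(2\delta)$, so the later times contribute at most
\[
\E\big(r^{-1}(\eps+S(2\delta))-\Theta\delta\big)^+\le C\delta/\Theta .
\]
By \eqref{cond}, $\mathcal T_j$ contributes at most $C\eps e^{-cn/2}\le C\eps(\eps/\delta)^{c'}$ to \eqref{occ}, with $c'>0$. The sum over $\delta\ge L\eps/2$ is at most $C\eps L^{-c'}$, with $C$ independent of $L$. Letting $\eps\to0$ and then $L\to\infty$ proves \eqref{occ}.
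\end{proof}

\begin{rem}
The hypothesis of Theorem~\ref{exist} cannot be dropped. Take the Heston model with $W=B$, $k=\xi/2$, $r=\theta/2$, $\theta<\xi$ and $\sigma_0=\xi X_0$. Then $\sigma=\xi X$, and $\PP(\tau\le T)>0$ because $\nu<1$. Apply It\^o's formula to $\phi(X/\eps)$, where $\phi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. On the line $y=\xi x$ the generator of this function is at most $C\eps^{-1}\I_{\{x<\eps\}}$ in absolute value. So \eqref{BC} would force $\PP(\tau\le T)=0$.
\end{rem}

\section{Uniqueness of solutions}

We will treat the systemic noise $Z=(W^0,B^0)$ as an extra space variable $z\in\R^2$. The generator of $(X,Z,\sigma)$ is
\[
\hat AF=AF+\tfrac12(F_{z_1z_1}+2\rho_3F_{z_1z_2}+F_{z_2z_2})+\rho_1h(F_{xz_1}+\rho_3F_{xz_2})+\rho_2q(\rho_3F_{yz_1}+F_{yz_2}).
\]
Its coefficients depend only on $y$. This allows us to prove Kato's inequality for measures, up to and including the endpoints of $I$. The proof is in Appendix~\ref{pfkato}.

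\begin{lem}\label{kato}
Let $\mathcal U=(-\infty,T)\times(0,\infty)\times\R^2$, with variables $(t,x,z)$. Let $\mu$ be a signed Radon measure on $\mathcal U\times I$ such that
\begin{equation}\label{FP}
\int(F_t+\hat AF)\,d\mu=0
\end{equation}
for all products $F=\vartheta(t)g(z)f(x,y)$ in $C_c^\infty(\mathcal U\times\R)$. Then $\int(F_t+\hat AF)\,d|\mu|\ge0$ for every nonnegative $F\in C_c^\infty(\mathcal U\times\R)$ which is independent of $y$ near the finite endpoints of $I$.
\end{lem}

Let $w$ be a Dirichlet solution with $w_0=0$, and let $V_t(f)$ be the right hand side of \eqref{weak}. By \eqref{int}, this is a continuous square integrable semimartingale. Below, $f$ ranges over $C_c^\infty((0,\infty)\times\R)$.

\begin{lem}\label{step}
Let $t_0<T$, and let $\zeta$ be a bounded $\F^0_{t_0}$-measurable random variable with $\E[\zeta V_{t_0}(f)]=0$ for all $f$. Then $\E[\zeta\,g(Z_t-Z_{t_0})V_t(f)]=0$ for all $f$, all $g\in C_c^\infty(\R^2)$ and all $t\in[t_0,T]$.
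\end{lem}

\begin{proof}
Define $\mu$ on $\mathcal U\times I$ by
\[
\int F\,d\mu=\E\int_{t_0}^T\zeta\,\big\la w_t,F(t,\cdot,Z_t-Z_{t_0},\cdot)\big\ra\,dt .
\]
It\^o's product rule for $\vartheta(t)g(Z_t-Z_{t_0})V_t(f)$ gives \eqref{FP}, since the term at $t_0$ vanishes by hypothesis. It suffices to show that $\mu=0$. This gives the claim for almost all $t$, and then for all $t$ by continuity.

Let $\bar\mu$ be the $(t,x,y)$-marginal of $|\mu|$, so that $\bar\mu\le\|\zeta\|_\infty\E|w_t|\,dt$. Applying Lemma~\ref{kato} with a cutoff in $z$ and then removing the cutoff, we obtain
\begin{equation}\label{sub}
\int(F_t+AF)\,d\bar\mu\ge0 .
\end{equation}
Here $F(t,x,y)\ge0$ is smooth, compactly supported in $\{t<T,\ x>0\}$, and independent of $y$ near the finite endpoints.

We claim that the support of $F$ may touch $\{x=0\}$, provided that $F$ vanishes there. Let $\phi_\eps=\phi(x/\eps)$, where $\phi\ge0$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $|F|+|F_y|\le Cx$, there is a compact $K$ with
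\[
|A(\phi_\eps F)-\phi_\eps AF|\le C\big(1+h^2/\eps\big)\I_{(0,\eps)\times K}.
\]
By \eqref{BC} the integral of the right hand side tends to zero, which proves the claim.

Now let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For large $n$ put $\chi_n(x,y)=\chi(x/R(n))\chi(|y|/n)$. Like any nonnegative function in $C_c^2(\R)$, the second factor has squared derivative bounded by a multiple of itself. So $(\partial_y\chi_n)^2\le C_n\chi_n$. Using also $\beta\le r^+$ and $\partial_x\chi_n\le0$, we find
\begin{align*}
A\big[(1-e^{-x/\eps})\chi_n\big]-(1-e^{-x/\eps})A\chi_n
&=e^{-x/\eps}\Big[-\frac{h^2\chi_n}{2\eps^2}+\frac{\beta\chi_n+h^2\partial_x\chi_n+\varrho hq\,\partial_y\chi_n}\eps\Big]\\
&\le e^{-x/\eps}\Big(C_n+\frac{r^+}\eps\Big)\I_{\operatorname{supp}\chi_n}.
\end{align*}
The $\bar\mu$-integral of the last expression tends to zero as $\eps\to0$. For the term with $r^+$ this follows from \eqref{BC}, by writing $e^{-x/\eps}=\int_0^\infty e^{-a}\I_{\{x<\eps a\}}da$ and using dominated convergence.

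Take $\vartheta\ge0$ in $C_c^\infty(-1,T)$, nonincreasing on $[0,T)$. With $F=\vartheta(1-e^{-x/\eps})\chi_n$ and $\eps\to0$, \eqref{sub} gives
\begin{equation}\label{last}
\int(-\vartheta')\chi_n\,d\bar\mu\le\int\vartheta\,A\chi_n\,d\bar\mu .
\end{equation}
We check that $|A\chi_n|\le C\Psi$ with $C$ independent of $n$. The terms containing a $y$-derivative are uniformly bounded, because $b,q$ have linear growth and $h^2\le R(n)$ on the support. They are supported where $|y|\ge n$ and $x\le2R(n)$, and there $\Psi\ge\frac13$. The other terms are bounded by $C(1+h^2)/R(n)\le C\min\{1,R(y)/R(n)\}$, and this is at most $C\Psi$ for $x\le2R(n)$.

Since $A\chi_n\to0$ pointwise and $\Psi$ is $\bar\mu$-integrable, the right hand side of \eqref{last} tends to zero. Hence $\int(-\vartheta')d\bar\mu=0$ for all such $\vartheta$, and $\mu=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
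Suppose that Assumption~\ref{A} holds.
\begin{enumerate}
\item For all $\rho_1,\dots,\rho_4\in[-1,1]$ and every initial datum, there is at most one Dirichlet solution.
\item If $|\varrho|<1$ or Assumption~\ref{ND} holds, then for every initial law $v_0$ the large portfolio limit \eqref{limit} is the unique Dirichlet solution.
\item If Assumption~\ref{ND} holds, it is also the unique nonnegative weak solution.
\end{enumerate}
\end{thm}

\begin{proof}
The difference of two Dirichlet solutions with the same datum is a Dirichlet solution $w$ with $w_0=0$. Let $0=t_0<\dots<t_j=t\le T$, and let $\zeta_0$ be bounded and $\G$-measurable. Since $V_0=0$, applying Lemma~\ref{step} $j$ times gives
\[
\E\Big[\zeta_0\prod_{i=1}^jg_i(Z_{t_i}-Z_{t_{i-1}})\,V_t(f)\Big]=0\qquad\text{for all }g_1,\dots,g_j\in C_c^\infty(\R^2).
\]
These multipliers span a dense subspace of $L^2(\F^0_t)$, so $V_t(f)=0$. Letting $f$ run through a countable dense family, we get $w=0$. This proves 1. Parts 2 and 3 follow from Theorems~\ref{exist} and~\ref{auto}.
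\end{proof}

By Remark~\ref{alpha}, part 1 contains the uniqueness theorem of \cite{HK19}. It also answers the question left open in \cite{HK17,ERR}.

\begin{cor}\label{cir}
In the CIR case, let $k,\theta,\xi>0$ and the correlations be arbitrary, and let $h$ have polynomial growth. For given initial data, at most one function is an $\alpha$-solution for all $\alpha\ge0$.
\end{cor}

\section{The two-dimensional density and its regularity}

In this section we assume that $|\rho_1|,|\rho_2|,|\rho_4|<1$. We begin with an energy inequality, proved in Appendix~\ref{pfenergy}.

\begin{lem}\label{energy}
Let $I=\R$, let $b,q$ be bounded and Lipschitz, and let $h$ be bounded. Suppose that $q$ and $|h|$ are bounded away from zero. For $\G$-measurable $U_0\in L^2(\Omega\times\D)$, equation \eqref{spde} has a variational solution $u\in L^2(\Omega\times[0,T];H^1_0(\D))$ with $u(0)=U_0$. For every bounded Lipschitz function $\zeta(t,y)$,
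\begin{multline}\label{E}
\E\int\zeta^2u^2(t)+c\,\E\int_0^t\!\!\int\zeta^2(h^2u_x^2+q^2u_y^2)\\
\le\E\int\zeta^2(0)U_0^2+C\,\E\int_0^t\!\!\int\Big[|\zeta\zeta_t|+|\zeta\zeta_yb|+\zeta^2(1+q'^2)+q^2\zeta_y^2\Big]u^2 .
\end{multline}
The constants $c,C>0$ depend only on the correlations and the Lipschitz constant of $b$.
\end{lem}

The next theorem gives the unweighted regularity asked for in \cite{HK19}. It needs only the energy inequality; see \cite{Kr09} for a general theory of SPDEs with growing drift.

\begin{thm}\label{bounded}
Let $I=\R$, let $q$ be Lipschitz, and let $q$ and $|h|$ be bounded above and away from zero. Let $\alpha>2$, and let $U_0$ be $\G$-measurable with $\E\int(1+|y|)^\alpha U_0^2<\infty$. Then there is exactly one Dirichlet solution with initial density $U_0$. It has a density $u\in L^2(\Omega\times[0,T];H^1_0(\D))$, and
\[
\E\int_0^T\!\!\int(1+|y|)^\alpha(u^2+u_x^2+u_y^2)\le C\,\E\int(1+|y|)^\alpha U_0^2 .
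\]
\end{thm}

\begin{proof}
Replace $b$ by $b((-n)\vee y\wedge n)$ and use \eqref{E} with $\zeta=\min\{1+|y|,M\}^{\alpha/2}$. The square bracket is at most $C\zeta^2$, uniformly in $n$ and $M$. Gronwall's inequality and $M\to\infty$ give the stated bound, uniformly in $n$. A weak limit point satisfies this bound and \eqref{weak}. It satisfies \eqref{int} because $\int R(y)(1+|y|)^{-\alpha}dy<\infty$. It satisfies \eqref{BC} because $\int_0^\eps|u|\,dx\le\eps^{3/2}\|u_x\|_{L^2(\R^+)}$. Uniqueness follows from Theorem~\ref{main}.
\end{proof}

For degenerate $q$ we work locally in $y$. From now on $h$ is continuous and $q$ is locally Lipschitz in $I^\circ$. Let $\gamma$ be the $L^2(\R^+)$ norm of the conditional density of $X_0$ given $(\G,\sigma_0)$, with $\gamma=\infty$ if there is no such density. Where $h$ vanishes, $hu_x$ means $(hu)_x$.

\begin{lem}\label{local}
Let $J=[y_*-3\ell,y_*+3\ell]\subset I^\circ$, $J'=(y_*-\ell,y_*+\ell)$ and $\lambda=q^2(y_*)/\ell^2$. Let $K\ge1$ be such that, on $J$,
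\[
K^{-1}\le q/q(y_*)\le K,\qquad1+q'^2+|b|/\ell\le K\lambda .
\]
Suppose that either $t_0\ge1/(K\lambda)$, or $t_0=0$ and $v_0$ has a density $U_0\in L^2(\Omega\times\R^+\times J)$. If $\E\gamma^2<\infty$, then for almost all $(t,\omega)$ with $t>t_0$ the measure $v_t$ has a density $u$ on $\R^+\times J'$, the function $hu$ has zero trace at $x=0$, and
\begin{multline}\label{loc}
\E\int_{t_0}^T\!\!\int_{\R^+\times J'}\big(h^2u_x^2+q^2u_y^2+\lambda u^2\big)\\
\le C_K\Big(\I_{\{t_0=0\}}\E\int_{\R^+\times J}U_0^2+\frac\lambda\ell\int_0^T\E\big[\gamma^2\I_J(\sigma_t)\big]dt\Big).
\end{multline}
If instead $h$ has no zero in $J$, the same holds with no condition on $\gamma$, and with some finite constant on the right of \eqref{loc}.
\end{lem}

\begin{proof}
\emph{Step 1: approximation.} Let $\pi_n$ be the projections of $\R$ onto compact intervals increasing to $I^\circ$. Put $b_n=b\circ\pi_n$ and $q_n=q\circ\pi_n$. Let $h_n=h\circ\pi_n$ where $|h\circ\pi_n|\ge1/n$, and $h_n=1/n$ elsewhere. Let $(X^n,\sigma^n)$ solve \eqref{model} with these coefficients, starting from
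\[
\big(X_0-\delta_n(1+\xi_1),\ \sigma_0+\xi_2/n\big).
\]
Here $\xi_1,\xi_2$ are uniform on $[0,1]$, independent of each other and of everything else, and $\delta_n>0$ is chosen below. We discard the particle if $X^n_0\le0$ or $|X_0|+|\sigma_0|>n$. Let $\tau_n$ and $v^n$ be the analogues of $\tau$ and $v$. Then $v^n_0$ has a bounded, compactly supported density $U_0^n$. By Theorems~\ref{exist} and~\ref{bounded} and uniqueness, the density of $v^n$ is the solution $u^n$ of Lemma~\ref{energy}.

We use the stability theorem of \cite{KN}: if continuous SDE coefficients with a common linear growth bound converge locally uniformly, and the limit equation is pathwise unique, then solutions from the same point converge in $L^2$, uniformly on $[0,T]$. Applied to $\sigma^n-\xi_2/n$ given $(\sigma_0,\xi_2)$, it shows that $\sigma^n\to\sigma$ uniformly in probability. Since $h$ is continuous, also $X^n-X^n_0\to X-X_0$ uniformly in probability.

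This last error does not depend on $\delta_n$. So, as in \cite[Lemma~4.2]{HK19}, we can let $\delta_n\to0$ so slowly that $X-3\delta_n\le X^n\le X$ on $[0,T]$ with probability tending to one. Then $\I_{\{\tau_n>t\}}\to\I_{\{\tau>t\}}$ in probability. Hence $\la v^n_t,f\ra\to\la v_t,f\ra$ in $L^2(\Omega)$ for bounded continuous $f$.

\emph{Step 2: a uniform estimate.} Let $\eta_0(y)$ be the piecewise linear function which equals $1$ on $J'$ and $0$ for $|y-y_*|\ge2\ell$. Put $\eta=\eta_0\min\{1,t/t_0\}$, or $\eta=\eta_0$ if $t_0=0$. Take $\zeta=\eta^3$ in \eqref{E}. For large $n$, the square bracket is at most $C_K\lambda\eta^4$.

This term is absorbed by an inequality of Nash type. In one or two dimensions, with $\ell=1$, the H\"older and Sobolev inequalities give
\[
\int\eta^4u^2\le\|\eta^3u\|_{L^4}^{4/3}\|u\I_J\|_{L^1}^{2/3}\le C\Big(\int\eta^6|\nabla u|^2+\int\eta^4u^2\Big)^{2/3}\|u\I_J\|_{L^1}^{2/3}.
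\]
By Young's inequality, for every $\delta>0$,
\begin{equation}\label{nash}
\int\eta^4u^2\le\delta\int\eta^6|\nabla u|^2+C_\delta\|u\I_J\|_{L^1}^2 .
\end{equation}
If $h$ has no zero in $J$, we use \eqref{nash} in two dimensions. Since $\|u^n\|_{L^1}\le1$, the left side of \eqref{loc} for $u^n$ is bounded in $n$.

In general we use \eqref{nash} in $y$ for each fixed $x$. After scaling, it reads
\[
\lambda\int\eta^4u^2dy\le\delta q^2(y_*)\int\eta^6u_y^2dy+C_\delta\frac\lambda\ell\Big(\int_J|u|\,dy\Big)^2 .
\]
Given $\G,\sigma_0,\xi_1,\xi_2$ and all the Brownian motions, $X^n_t$ is a translate of $X_0$, so its density has $L^2$ norm $\gamma$. Killing only decreases the density. Thus, by Jensen's inequality,
\[
\E\int_0^\infty\Big(\int_Ju^n(t,x,y)\,dy\Big)^2dx\le\E\big[\gamma^2\I_J(\sigma^n_t)\big].
\]
Jensen's inequality also gives $\E\int\eta_0^6(U_0^n)^2\le\E\int_{\R^+\times J}U_0^2$ for large $n$. This proves \eqref{loc} for $u^n$, with $h_n$ and $\sigma^n$ in place of $h$ and $\sigma$.

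\emph{Step 3: the limit.} As $J$ is closed, $\limsup_n\E[\gamma^2\I_J(\sigma^n_t)]\le\E[\gamma^2\I_J(\sigma_t)]$. By Step 1, every weak $L^2$ limit of $u^n$ is a density of $v$. Since $h_n\to h$ uniformly on $J$, the estimate and the zero trace of $h_nu^n$ pass to the weak limit.
\end{proof}

\begin{thm}\label{density}
Let $h$ be continuous and let $q$ be locally Lipschitz in $I^\circ$.
\begin{enumerate}
\item Let $v_0$ be any initial law, $t_0>0$, and $J\subset I^\circ$ a compact interval on which $h\ne0$. Then $v$ has a density in $L^2(\Omega\times[t_0,T];H^1(\R^+\times J))$, with zero trace at $x=0$.
\item In the CIR case, let $\nu>0$ be arbitrary, let $\alpha>2-\nu$, and suppose that $\sigma_0>0$ and $\E[\gamma^2(1+\sigma_0^{\alpha-2}+\sigma_0^{\alpha+1})]<\infty$. Then $v$ has a density $u$, the function $hu$ has zero trace at $x=0$, and for every $t_0>0$,
\begin{equation}\label{cirest}
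\E\int_{t_0}^T\!\!\int_\D y^\alpha\Big(h^2u_x^2+yu_y^2+(y^{-1}+y)u^2\Big)<\infty .
\end{equation}
If $v_0$ has a density with $\E\int y^\alpha U_0^2<\infty$, this holds also for $t_0=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from the last sentence of Lemma~\ref{local}, by covering $J$ with finitely many intervals $J'$.

For part 2, we recall the Laplace transform of the CIR process started at $y$ \cite{LL}. With $c_t=\xi^2(1-e^{-kt})/(2k)$,
\begin{equation}\label{laplace}
\E_ye^{-z\sigma_t}=(1+zc_t)^{-\nu}\exp\Big(-\frac{zye^{-kt}}{1+zc_t}\Big)\le\Big(1+zc_t+\frac{zye^{-kt}}\nu\Big)^{-\nu},
\end{equation}
where we used $e^{-a}\le(1+a/\nu)^{-\nu}$. Letting $z\to\infty$ shows that $v_t$ does not charge $\{y=0\}$ for $t>0$. Integrating against $z^{j-1}dz$ gives $\E_y\sigma_t^{-j}\le Cy^{-j}$ for $0<j<\nu$ and $t\le T$. For $j\ge0$ we have the usual bound $\E_y\sigma_t^j\le C(1+y^j)$. Therefore
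\begin{equation}\label{mom}
\int_0^T\E\big[\gamma^2(\sigma_t^{\alpha-2}+\sigma_t^{\alpha+1})\big]dt<\infty .
\end{equation}
Cover $(0,\infty)$ by intervals $J_i'$ with centres $y_i$ and $\ell_i=\min\{y_i,1\}/6$, such that the $J_i$ have bounded overlap. Then $\lambda_i$ is comparable to $y_i^{-1}+y_i$, and $\lambda_i/\ell_i$ to $y_i^{-2}+y_i$. The hypotheses of Lemma~\ref{local} hold with one constant $K$ for all $i$. Multiplying \eqref{loc} by $y_i^\alpha$, summing, and using \eqref{mom} gives \eqref{cirest}.
\end{proof}

When $\nu>2$ we may take every $\alpha\ge0$. Together with Corollary~\ref{cir}, this gives well-posedness of the problem in \cite{ERR}, in its original form.

\begin{cor}
In the CIR case, let $k\theta>\xi^2$ and let $\rho_3$ be arbitrary. Suppose that $h$ is continuous, that $h$ and $\sigma_0$ take values in compact subsets of $(0,\infty)$, that $\E\gamma^2<\infty$, and that $v_0$ has a density in $L^2(\Omega\times\D)$. Then the density of $v$ is the unique function which is an $\alpha$-solution for all $\alpha\ge0$.
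\end{cor}

We do not claim that the exponent $2-\nu$ is optimal for given correlations.

\section{Non-uniqueness for the weak formulation}

We now show that the exponent $\frac12$ in Assumption~\ref{ND} is sharp, and that the term $r^+$ cannot be removed from \eqref{BC}. The extra solution is built by injecting particles near the corner $(0,0)$. Almost all of them default at once, but when $r>0$ enough survive to leave a nonzero limit, while the source itself becomes invisible.

\begin{thm}\label{nonunique}
In the CIR case, let $k,\theta,\xi>0$ and the correlations be arbitrary, and let $r>0$. Suppose that $h$ is continuous and that $0<h^2(y)\le C(y+y^m)$ for all $y>0$ and some integer $m\ge1$. Then there is a nonzero, nonnegative weak solution $w$ with $w_0=0$.
\end{thm}

\begin{proof}
\emph{Step 1: survival near the corner.} Start $(X,\sigma)$ at $(\eps,0)$, and put $g(t)=\E[\tau\wedge t]$ and $G=\eps+g$. The function $g$ is concave, with $g'(t)=\PP(\tau>t)$. Constants below are independent of $\eps\le1$ and $t\le T$.

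For integers $j\ge1$ we have $Ay^j\le C_jy^{j-1}$. It\^o's formula and induction give
\begin{equation}\label{ymom}
\E[\sigma_t^j;\tau>t]\le C_jg(t),\qquad\text{and so}\qquad\E[h^2(\sigma_t);\tau>t]\le Cg(t).
\end{equation}
Applying It\^o's formula to $X_{t\wedge\tau}$ and to its square, we then get
\begin{equation}\label{xmom}
\eps+(r-Ct)g(t)\le\E[X_t;\tau>t]\le\eps+rg(t),\qquad\E[X_t^2;\tau>t]\le C(\eps+t)G(t).
\end{equation}
Since $r>0$, there is $t_1\in(0,T]$ such that $\E[X_t;\tau>t]\ge cG(t)$ for $t\le t_1$. By the Cauchy--Schwarz inequality, for some $a>0$,
\[
G'(t)=\PP(\tau>t)\ge\frac{\E[X_t;\tau>t]^2}{\E[X_t^2;\tau>t]}\ge\frac{aG(t)}{\eps+t},\qquad t\le t_1 .
\]
Put $c_\eps=1/G(T)$. Integrating the differential inequality gives
\begin{equation}\label{growth}
c_\eps G(t)\le\Big(\frac{\eps+t}{t_1}\Big)^a,\qquad0\le t\le t_1 .
\end{equation}
Taking $t=0$ shows that $c_\eps\eps\to0$, and hence $c_\eps g(T)\to1$.

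\emph{Step 2: injection.} Let $\Pi_{s,t}$ be the measure \eqref{limit} for a particle started from $(\eps,0)$ at time $s$, and put $w^\eps_t=c_\eps\int_0^t\Pi_{s,t}\,ds$. By the stochastic Fubini theorem, $w^\eps$ satisfies \eqref{weak} for $f\in C_0^{test}$, with $\la w_0,f\ra$ replaced by $c_\eps tf(\eps,0)$. This term is $O(c_\eps\eps)$, so it tends to zero.

The mass $\Pi_{s,t}(\D)$ is nonincreasing in $t$ and depends only on the increments of $Z$ over $[s,t]$. So for $s_1<\dots<s_j<s_{j+1}=t$,
\[
\E\prod_{i=1}^j\Pi_{s_i,t}(\D)\le\E\prod_{i=1}^j\Pi_{s_i,s_{i+1}}(\D)=\prod_{i=1}^j\PP(\tau>s_{i+1}-s_i).
\]
Integrating over the $s_i$ gives
\begin{equation}\label{kac}
\E\big[w^\eps_t(\D)^j\big]\le j!\,(c_\eps g(T))^j\le j! .
\end{equation}
By a diagonal argument, along a subsequence the processes $\la w^\eps,f\ra$ converge weakly in $L^2(\Omega\times[0,T])$ for every $f\in C_c([0,\infty)^2)$. The limit is positive and linear in $f$. Applying the Riesz theorem on a countable dense family, we represent it by a progressive family $w_t$ of nonnegative measures on the closed quadrant, with square integrable mass.

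The functions $Af$, $hf_x$ and $qf_y$ are continuous, and both kinds of integral in \eqref{weak} are bounded linear maps on $L^2$. Therefore $w$ satisfies \eqref{weak} on the closed quadrant for all $f\in C_0^{test}$, with $w_0=0$.

\emph{Step 3: the limit is nonzero and lives on $\D$.} Let $\mu^\eps=\E\int_0^Tw^\eps_tdt$, and define $\mu$ in the same way from $w$. By \eqref{ymom} and \eqref{xmom}, $\int(x+y^j)d\mu^\eps$ is bounded in $\eps$ for each $j$, so the $\mu^\eps$ are tight. By concavity, their total mass is $c_\eps\int_0^Tg\ge\frac T2c_\eps g(T)$. Thus $\mu$ has mass at least $T/2$.

For $0<t_0\le t_1$, the Markov property gives
\[
\mu^\eps(\{y<\eta\})\le T\Big(c_\eps g(t_0)+c_\eps\PP(\tau>t_0)\sup_y\int_0^T\PP_y(\sigma_s<\eta)\,ds\Big).
\]
Here $c_\eps\PP(\tau>t_0)\le c_\eps g(t_0)/t_0\le1/t_0$. By \eqref{laplace}, $\PP_y(\sigma_s<\eta)\le e(1+c_s/\eta)^{-\nu}$ for all $y$. Letting $\eps\to0$, then $\eta\to0$, and using \eqref{growth}, we get $\mu(\{y=0\})\le T(t_0/t_1)^a$. As $t_0$ is arbitrary, $\mu(\{y=0\})=0$.

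Finally, $\mu$ satisfies \eqref{super} on the closed quadrant, and so it satisfies \eqref{hest}. This gives $\int_{\{x=0\}}h^2d\mu=0$. Since $h\ne0$ for $y>0$, we conclude that $\mu(\{x=0\})=0$. Hence $w$ is a nonzero weak solution on $\D$.
\end{proof}

\begin{rem}
By H\"older's inequality, \eqref{kac} with $j=3$ and the moment bounds on $\mu$ show that $\la w_t,1+y^m\ra$ is square integrable. A cutoff argument then extends \eqref{weak} to all $f\in C_b^2$ vanishing at $x=0$, which is the test class of \cite[Theorem~2.6]{HK19}. So the non-uniqueness is not caused by our use of compact supports.
\end{rem}

Adding multiples of $w$ to $v$, and recalling Theorem~\ref{main}, we obtain a complete answer for power volatilities.

\begin{thm}\label{dichotomy}
In the CIR case let $h(y)=y^p$ with $p\ge0$, and let $k,\theta,\xi>0$, the correlations and the initial law be arbitrary. If $p<\frac12$ or $r\le0$, the large portfolio limit is the only nonnegative weak solution. If $p\ge\frac12$ and $r>0$, there are infinitely many. In either case, when $|\varrho|<1$, the large portfolio limit is the only Dirichlet solution.
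\end{thm}

We have not determined whether signed weak solutions are unique under Assumption~\ref{ND} when \eqref{BC} is not imposed.

\appendix
\section{Proofs of the auxiliary lemmas}

\subsection{Proof of Lemma~\ref{sqrt}}\label{pfsqrt}

Let $V(a)\in\R^n$ have coordinates $V_i(a)=2^i(\hat B_a-\hat B_{a-4^{-i}})$, and define $V'(a)$ in the same way from $\hat W$. Both vectors have covariance matrix $(2^{-|i-j|})$, whose eigenvalues are at most $3$. Hence $\E\exp(|V(a)|^2/12)\le2^{n/2}$.

By union bounds, outside an event of probability at most $CMe^{-n}$ the following two statements hold. First, $|V(a')|\le\sqrt{48n}$ for all $a'\in4^{-n}\mathbb Z\cap[1,M]$. Second, $|\hat B_a-\hat B_{a'}|\le2^{-n}\sqrt{48n}$ whenever $a'\in4^{-n}\mathbb Z\cap[0,M]$ and $0\le a-a'\le4^{-n}$. Together they give $|V(a)|\le4\sqrt{48n}$ for all $a\in[1,M]$. Thus the set $S$ of indices with $|V_i(a)|\le40$ has at least $n/2$ elements.

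On $E_n(a)$ we have $\bar\varrho V_i'(a)\le42$ for $i\in S$, so the variable
\[
F=\sum_{i\in S}\big(V'_i(a)-42/\bar\varrho\big)^+
\]
vanishes. Given $\hat B$, it is a $\sqrt{3n}$-Lipschitz function of a standard Gaussian vector, with mean at least $c_1n$ for some $c_1=c_1(\varrho)>0$. Gaussian concentration \cite{Led} states that $\PP(F\le\E F-s)\le e^{-s^2/(2L^2)}$ for $L$-Lipschitz $F$. It gives $\PP(F=0\,|\,\hat B)\le e^{-c_1^2n/6}$. \qed

\subsection{Proof of Lemma~\ref{kato}}\label{pfkato}

Write $\mathbf x=(x,z)$, and let $\nabla$ denote differentiation in $\mathbf x$. Then
\[
\hat A=\tfrac12\mathbf a:\nabla^2+\mathbf c\cdot\nabla\partial_y+\tfrac12q^2\partial_{yy}+\beta\partial_x+b\partial_y,\qquad
\begin{pmatrix}\mathbf a&\mathbf c\\ \mathbf c^\top&q^2\end{pmatrix}\ge0,
\]
since this matrix is the instantaneous covariance of $(X,Z,\sigma)$. The coefficients are locally bounded functions of $y$, and $\mathbf c=0$ at the finite endpoints.

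Let $m$ be the convolution of $\mu$ in $(t,\mathbf x)$ with a product mollifier $k_\delta$. For small $\delta$ and $(t,\mathbf x)$ near the support of $F$, $m(t,\mathbf x,dy)$ is a Radon measure on $I$ which depends smoothly on $(t,\mathbf x)$. We extend it by zero to $\R$. For each $(t,\mathbf x)$, equation \eqref{FP} says that, as distributions on $\R$,
\begin{equation}\label{ode}
\partial_y\Gamma=G,\qquad\Gamma=\partial_y\big(\tfrac12q^2m\big)-bm+\mathbf c\cdot\nabla m,\qquad G=m_t-\tfrac12\mathbf a:\nabla^2m+\beta m_x .
\end{equation}
Every $(t,\mathbf x)$-derivative of $m$ satisfies the same equation.

\emph{Step 1: regularity in $y$.} Since $G$ is a measure, $\Gamma$ is a function of locally bounded variation. Then $\partial_y(\frac12q^2m)$ is a measure, so $\frac12q^2m$ is also a function of locally bounded variation. The bounds are locally uniform in $(t,\mathbf x)$, and both functions vanish outside $I$. In particular, $m$ has a locally bounded density on $I^\circ$.

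At a finite endpoint $e$, the jump of $\frac12q^2m$ equals $b(e)m(\{e\})$. Its limit from inside $I$ must be zero, because $q^{-2}\ge c/|y-e|$ is not integrable near $e$ while $|m|$ is locally finite. As $b(e)\ne0$, we get $m(\{e\})=0$.

The same applies to the derivatives of $m$. Thus $G$ is absolutely continuous and $\Gamma$ is continuous on $\R$. It follows that
\begin{equation}\label{flux}
\Gamma(t,\mathbf x,y)\to0\quad\text{as }y\to e,
\end{equation}
with a bound that is locally uniform in $(t,\mathbf x)$.

Let $\mathfrak m=2q^{-2}\exp(\int^y2bq^{-2})$ be the speed density, so that $(\frac12q^2\mathfrak m)'=b\mathfrak m$. Write $m=\mathfrak mU\,dy$. On $I^\circ$ we have
\[
\Gamma=\mathfrak m\big(\tfrac12q^2U_y+\mathbf c\cdot\nabla U\big).
\]
By the bounds above, $\Gamma$, $U$ and the $(t,\mathbf x)$-derivatives of $U$ are locally Lipschitz there.

\emph{Step 2: the inequality for $m$.} Let $\Phi$ be smooth and convex with $|\Phi'|\le1$. By \eqref{ode} and the chain rule,
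\begin{multline*}
\mathfrak m\big(\partial_t-\tfrac12\mathbf a:\nabla^2+\beta\partial_x\big)\Phi(U)-\partial_y\big(\Phi'(U)\Gamma\big)\\
=-\mathfrak m\,\Phi''(U)\Big[\tfrac12\mathbf a\nabla U\cdot\nabla U+U_y\,\mathbf c\cdot\nabla U+\tfrac12q^2U_y^2\Big]\le0 .
\end{multline*}
Multiply by $F$ and integrate over $(t,\mathbf x)$ and $y\in[y_1,y_2]\subset I^\circ$. Each $y_i$ is taken either close to a finite endpoint or beyond the support of $F$, so that $F_y=0$ there. We integrate by parts, using
\[
\Phi'(U)\Gamma=\mathfrak m\big(\tfrac12q^2\partial_y\Phi(U)+\mathbf c\cdot\nabla\Phi(U)\big),
\]
and obtain
\[
\iint_{y_1}^{y_2}\mathfrak m\,\Phi(U)\,(F_t+\hat AF)\ge-\sum_{i=1,2}\int(F|\Gamma|)(t,\mathbf x,y_i)\,dt\,d\mathbf x .
\]
Let $\Phi\to|\cdot|$, and then let $[y_1,y_2]$ increase to $I^\circ$. By \eqref{flux} we get $\int(F_t+\hat AF)\,d|m|\ge0$.

\emph{Step 3: removing the mollifier.} The measure $|\mu|*k_\delta-|m|$ is nonnegative. By lower semicontinuity of the total variation on open sets, its mass on compact sets tends to zero as $\delta\to0$. So we may replace $|m|$ by $|\mu|*k_\delta$ in the limit. The function $F_t+\hat AF$ is bounded, compactly supported, and continuous in $(t,\mathbf x)$ for each $y$. By dominated convergence, its integral against $|\mu|*k_\delta$ tends to its integral against $|\mu|$. \qed

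\subsection{Proof of Lemma~\ref{energy}}\label{pfenergy}

Since $h$ and $q$ depend only on $y$, and $q$ is Lipschitz, \eqref{spde} is a linear equation with bounded operators in the triple $H^1_0(\D)\subset L^2(\D)\subset H^{-1}(\D)$. By \cite{KR}, such an equation has a unique solution if it is coercive, and It\^o's formula holds for the squared $L^2$ norm.

We compute the drift of $\int\omega u^2$ for $\omega=\zeta^2$. Every term of the form $\int\varphi(t,y)uu_x$ vanishes, because $u=0$ at $x=0$. Also $2\int(\omega u)_ybu=\int(\omega_yb-\omega b')u^2$. What remains is
\begin{multline*}
-\int\omega\,\mathcal Q(hu_x,qu_y)-\int\big[\omega_yq^2+2(1-\rho_2^2)\omega qq'\big]uu_y\\
+\int\big[\omega_t+\omega_yb-\omega b'+\rho_2^2\omega q'^2-2\omega_yqq'\big]u^2,
\end{multline*}
where
\[
\mathcal Q(s_1,s_2)=(1-\rho_1^2)s_1^2+2\rho_4\sqrt{1-\rho_1^2}\sqrt{1-\rho_2^2}\,s_1s_2+(1-\rho_2^2)s_2^2 .
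\]
This form is positive definite, since $|\rho_1|,|\rho_2|,|\rho_4|<1$. The case $\omega=1$ gives coercivity, and hence existence. For general $\omega$, Young's inequality applied to the term in $uu_y$ gives \eqref{E}. \qed

\end{document}
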